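# The limit law of the maximum likelihood estimator of a spectral pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the spectral density of a stationary series has a power-law pole at an unknown frequency. Giraitis, Hidalgo and Robinson (2001) showed that this frequency can be estimated at rate $n$, and the limit distribution at that rate was left open. We determine it for the Gaussian maximum likelihood estimator. The limit is not normal and depends only on the memory parameter. It is the error of maximum likelihood for the frequency of a modulated complex fractional noise on $[0,1]$. The same limit is attained when the short-memory factor is an unknown Hölder function of any positive smoothness. We also obtain the exact asymptotic minimax risk, asymptotically exact confidence intervals of length $O_P(1/n)$, and Le Cam equivalence with the fractional model.

## 1. The problem and the results

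### Previous work

- Giraitis, Hidalgo and Robinson [7] proved $n$-consistency of a Whittle estimator in parametric models. Hidalgo [9, §1] records that its limit distribution "remains an open problem". A limit law requires leaving the Fourier grid used in [7]: for a grid estimator, $e^{in(\hat\omega-\omega)}=e^{-in\omega}$, which does not converge when $0<\omega\le\pi$.
- Chung [4] proposed a limit theory for a conditional sum of squares estimator, but without a consistency proof; see Beaumont and Smallwood [2]. McCoy, Olhede and Stephens [14] study a Whittle-type approximate likelihood and large-sample approximations for its estimators.
- In semiparametric models, Hidalgo and Soulier [10] study optimal rates. Hidalgo [9] obtains a normal limit at a rate $n/\sqrt{k}$ with $k\to\infty$, assuming two derivatives. Ayache et al. [1] prove asymptotic normality of filter-based estimators.
- The Le Cam theory of Golubev, Nussbaum and Zhou [8] requires bounded spectral densities.

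To my knowledge, the limit law of the maximum likelihood estimator and the minimax constant were unknown even for Gaussian data with every other parameter known.

### Model

For frequencies, $|\lambda|$ is the distance to $2\pi\mathbb Z$. An integral without a differential means $\frac1{2\pi}\int_{-\pi}^{\pi}d\lambda$. Put

$$s_\omega(\lambda)=|1-2e^{i\lambda}\cos\omega+e^{2i\lambda}|\asymp|\lambda-\omega||\lambda+\omega|,\qquad f_\vartheta=s_\omega^{-2d}e^{h}.$$

Here $\vartheta=(\omega,\eta)$ and $\eta=(d,h)$ range over $\Theta=\Omega\times D\times\mathcal H$. The class $\mathcal H$ consists of the even periodic functions with $|h|\le M$ and $|h(\lambda)-h(\mu)|\le M|\lambda-\mu|^\alpha$, for fixed $M$ and $\alpha\in(0,1]$. The sets $\Omega$ and $D$ are compact intervals, with $\Omega$ nondegenerate, in one of two settings:

- **(I)** $\Omega\subset(0,\pi)$ and $D\subset(0,\frac12)$. Put $\beta=2\max D$.
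- **(II)** $\Omega=[0,\pi]$ and $D\subset(0,\frac14)$. Put $\beta=4\max D$.

In both settings $\beta<1$. The restriction $d<\frac14$ is needed for stationarity at the endpoints. Write $|\eta-\eta'|=|d-d'|+\|h-h'\|_\infty$.

We observe $X=(X_1,\dots,X_n)$, where $X_t=\sum_jb_j\varepsilon_{t-j}$ is real and $|\sum_jb_je^{ij\lambda}|^2=f_\vartheta(\lambda)$. The $\varepsilon_j$ are independent and uniformly sub-Gaussian, with mean 0 and variance 1. Let $T(g)=(\int e^{i(s-t)\lambda}g)_{s,t\le n}$. The Gaussian log-likelihood is

$$\ell(\vartheta)=-\tfrac12\log\det T(f_\vartheta)-\tfrac12X^\top T(f_\vartheta)^{-1}X.$$

Let $\hat\eta$ be the true value, or one of the following estimators.

- **(A)** The $\eta$-component of the joint maximiser of $\ell$ over $\Omega\times D\times\mathcal S$. Here $\mathcal S\subset\mathcal H$ is compact, contains the true $h$, and has sup-norm metric entropy $O(\epsilon^{-\gamma})$ for some $\gamma\in(0,1)$. This covers compact Gegenbauer ARMA families and Hölder balls of smoothness greater than 1.
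- **(B)** The minimum distance estimator of Section 7, which needs only $h\in\mathcal H$.

Let $\hat\omega$ maximise $\ell(\cdot,\hat\eta)$ over $\Omega$. In case (A) this is the maximum likelihood estimator. Let $\pi_n$ be the probability density on $\Omega$ proportional to $e^{\ell(\cdot,\hat\eta)}$, and let $\tilde\omega$ be its mean.

### Results

The true parameter $\vartheta_n=(\omega_n,d_n,h_n)$ may vary with $n$, with $d_n\to d$. There are two cases.

*Interior case:* $\omega_n$ converges to an interior point of $\Omega$. Let $W^H$ have as real and imaginary parts independent fractional Brownian motions of index $H=d+\frac12$. For $u\in\mathbb R$, let $Q_u$ be the law of

$$dY_t=e^{iut}\,dW^H_t,\qquad 0\le t\le1.$$

*Endpoint case:* setting (II) holds and $\omega_n\equiv0$. The endpoint $\pi$ is symmetric, via $X_t\mapsto(-1)^tX_t$. For $u\ge0$, let $Q_u$ be the law on $(0,1)$ of the real generalised stationary Gaussian process with spectral density $|x^2-u^2|^{-2d}$.

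**Theorem 1.** *In both cases the $Q_u$ are mutually equivalent. Under $Q_0$, the process $\Lambda(u)=\log(dQ_u/dQ_0)$ has a continuous version with an almost surely unique maximiser $\hat\zeta$, and $\tilde\zeta=\int ue^{\Lambda(u)}du\big/\int e^{\Lambda(u)}du$ is well defined. For each choice of $\hat\eta$ above,*

$$\ell(\omega_n+u/n,\hat\eta)-\ell(\omega_n,\hat\eta)\Rightarrow\Lambda(u)$$

*locally uniformly in $u$, and*

$$n(\hat\omega-\omega_n)\Rightarrow\hat\zeta,\qquad n(\tilde\omega-\omega_n)\Rightarrow\tilde\zeta,$$

*with convergence of all moments.*

**Theorem 2.** *Consider the interior case, and let $I$ be a nondegenerate compact interval in the interior of $\Omega$.*

*(a) For $0<a<1$, the interval between the $a/2$ and $1-a/2$ quantiles of $\pi_n$ has length $O_P(1/n)$. It contains $\omega_n$ with probability tending to $1-a$.*

*(b) For large $t$, $P(\hat\zeta\ge t)\ge e^{-Ct}$, and likewise for $\tilde\zeta$. So neither limit is normal.*

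*(c) For Gaussian data and fixed $d$,*

$$\lim_{n\to\infty}\ \inf_{\bar\omega}\ \sup_{\omega\in I,\,h\in\mathcal H}n^2E(\bar\omega-\omega)^2=E\tilde\zeta^2,$$

*where the infimum is over all estimators. The limit is the same if $h$ is known. It is attained by $\tilde\omega$ with choice (B), which uses neither $d$ nor $h$.*

*(d) For Gaussian data and fixed $\eta$, the Le Cam distance between $(\mathrm{Law}_\omega(X):\omega\in I)$ and $(Q_{n\omega}:\omega\in I)$ tends to zero.*

These results concern the exact Gaussian likelihood. I make no claim about Whittle's approximation. The sub-Gaussian assumption is stronger than the moment assumptions of [7, 9].

### Method

The main idea comes from Schmidt-Hieber's work on regression under fractional noise [16]. There, a discrete sample is treated as a finite-dimensional subspace of the spectral reproducing kernel Hilbert space of fractional Brownian motion, and comparing experiments becomes an approximation problem in that space. We apply this idea to a covariance parameter. Near the pole, the space spanned by the observations converges to the same Hilbert space, and its reproducing kernels converge in norm. This gives Hilbert–Schmidt convergence of the covariance perturbations, and hence convergence of the likelihood. The passage from likelihoods to estimators follows the scheme of Ibragimov and Has'minskii [11]. Modulated long-memory series appear as models for cycles in [12].

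## 2. Notation and tools

The constants $c,C>0$ may change between occurrences and do not depend on $n$ or on the parameter. "With overwhelming probability" (w.o.p.) means with probability $1-O(n^{-k})$ for every $k$. Put $\langle u\rangle=1+|u|$. For operators, $\|\cdot\|_p$ is the Schatten norm and $\|\cdot\|$ the operator norm. For random variables, $\|Z\|_\psi=\inf\{t:Ee^{|Z|/t}\le2\}$.

Let $\xi=T(f_\vartheta)^{-1/2}X$, with $\vartheta$ the true parameter. For symmetric $S$, put $[S]=\xi^\top S\xi-\operatorname{tr}S$. We have $\xi=R\varepsilon$ with $RR^*=I$. The Hanson–Wright inequality [15], extended to infinitely many variables by truncation, therefore gives

$$\|[S]\|_\psi\le C\|S\|_2.\tag{1}$$

For a metric space $\mathcal N$ with covering numbers $\operatorname{cov}(\epsilon)$, put $\mathcal J(\mathcal N)=\int_0^{\operatorname{diam}\mathcal N}\log(1+\operatorname{cov}(\epsilon))\,d\epsilon$. If a separable process satisfies $\|Z_s-Z_t\|_\psi\le a\operatorname{dist}(s,t)$, then [17, Cor. 2.2.5]

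$$\big\|\sup\nolimits_{s,t}|Z_s-Z_t|\big\|_\psi\le Ca\,\mathcal J(\mathcal N).\tag{2}$$

Let $\mathcal P_n=\operatorname{span}\{e^{it\lambda}:1\le t\le n\}$. For an orthonormal basis $(p_j)$ of $\mathcal P_n$ in $L^2(f)$, put

$$k_f(\lambda)=\sum_j|p_j(\lambda)|^2=\sup_{p\in\mathcal P_n}\frac{|p(\lambda)|^2}{\int|p|^2f}.$$

For convex $\chi\ge0$ we have Berezin's inequality [3]:

$$\operatorname{tr}\chi\big(T(f)^{-1/2}T(gf)T(f)^{-1/2}\big)\le\int\chi(g)\,k_ff.\tag{3}$$

To see this, choose the $p_j$ so that the eigenvalues are $\int g|p_j|^2f$, and apply Jensen's inequality to each.

For positive definite $B$, put $\mathcal K(B)=\frac12\operatorname{tr}(B-I-\log B)$. Since $b-1-\log b\ge(b-1)^2/(2\max(1,b))$,

$$\|B-I\|_2^2\le4\max(1,\|B\|)\,\mathcal K(B),\qquad\|(B-I)(B+I)^{-1}\|_2^2\le4\mathcal K(B).\tag{4}$$

Finally, $\Phi_m(\lambda)=m^{-1}|\sum_{t=1}^me^{it\lambda}|^2$ is the Fejér kernel.

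## 3. Toeplitz estimates

Fix $(\omega,\eta)\in\Theta$, and consider $u$ with $\omega'=\omega+u/n\in\Omega$. Write

$$f_u=f_{\omega',\eta},\quad r=f_u/f_0,\quad T_u=T(f_u),\quad A_u=T_0^{-1/2}T_uT_0^{-1/2},\quad B_u=A_u^{-1}.$$

Put $K(u)=\mathcal K(B_u)$, the Kullback–Leibler divergence of $N(0,T_0)$ from $N(0,T_u)$. The matrix $B_u$ has the same spectrum as $T_u^{-1/2}T_0T_u^{-1/2}$. Spectral bounds for $A_u$ therefore transfer to $B_u$ by exchanging $\omega$ and $\omega'$.

All weights are even. We state pointwise bounds for $\lambda\in[0,\pi]$ and put $x=n(\lambda-\omega)$. On this range $|\lambda+\omega|\ge|\lambda-\omega|$, and in setting (I) also $|\lambda+\omega|\ge c$.

**Lemma 1.**

- (a) $k_{f_0}f_u\le Cn(1+\langle u\rangle/|x-u|)^\beta$.
- (b) If $|x|\ge2|u|$, then $|r-1|+|\log(s_{\omega'}/s_\omega)|\le C|u|/|x|$.
- (c) $cI\le T_0\le Cn^\beta I$ and $\|A_u\|+\|B_u\|\le C\langle u\rangle^\beta$.
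- (d) $T(f_0|\log s_\omega|)\le C(\log n)T_0$.

*Proof.* Put $\bar f_u=\{(|\lambda-\omega'|+\frac1n)(|\lambda+\omega'|+\frac1n)\}^{-2d}$. Comparing factors gives

$$c\le\frac{f_u}{\bar f_u}\le C\Big(1+\frac1{|x-u|}\Big)^\beta,\qquad\frac{\bar f_u}{\bar f_0}\le C\Big(1+\frac{|u|}{1+|x-u|}\Big)^\beta.\tag{5}$$

On the whole circle, $\bar f_0(\lambda)\le(1+n|\lambda-\mu|)^2\bar f_0(\mu)$. Convolution with $2\Phi_{2n}-\Phi_n$ reproduces $\mathcal P_n$, and this kernel is bounded by $Cn(1+n|\lambda|)^{-2}$. Cauchy–Schwarz now gives

$$|p(\lambda)|^2\le\frac{Cn}{\bar f_0(\lambda)}\int|p|^2\bar f_0\qquad(p\in\mathcal P_n).\tag{6}$$

Together with (5), this proves (a).

Part (b) follows by differentiating $\log s_\omega$ in $\omega$, since the derivative is at most $C/|\lambda-\omega|$ in absolute value.

On $|x|\ge1$ we have $f_0\le C\bar f_0$ and $|\log s_\omega|\le C\log n$. On $|x|<1$, use (6) and the integrability of $|x|^{-\beta}(1+|\log|x||)$. This proves (d), and also $\int|p|^2f_0\asymp\int|p|^2\bar f_0$. Part (c) follows from (5) and $c\le\bar f_0\le Cn^\beta$. ∎

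**Lemma 2.**

- (a) If $|u|\le1$, then $\|A_u-I\|_2+\|B_u-I\|_2\le C|u|^{1-\beta}$.
- (b) $\|A_u-I\|_1+\|B_u-I\|_1\le C\langle u\rangle\log n$.
- (c) $c|u|-C\le K(u)\le C\langle u\rangle$.

*Proof.* The upper bounds use (3) and Lemma 1(a,b). It suffices to prove them for $A_u$.

(a) Split the symbol $r-1$ at $|x|=2$. The outer part has squared Hilbert–Schmidt norm at most $C\int_2^\infty u^2x^{-2}dx$. The inner part has trace norm at most

$$C\int_{|x|\le2|u|}(|x|^{-\beta}+|x-u|^{-\beta})\,dx+C\int_{2|u|}^2|u|x^{-1-\beta}dx\le C|u|^{1-\beta}.$$

(b) In $\int|r-1|k_{f_0}f_0$, the region $|x|\le2\langle u\rangle$ contributes $O(\langle u\rangle)$. The rest contributes $O(|u|\log n)$.

(c) For the upper bound take $\chi(r)=r-1-\log r$. On $|x|\ge2\langle u\rangle$ we have $\chi(r)\le Cu^2/x^2$. Elsewhere $\chi(r)\le r+C+C\log(1+|u|/|x|)$. Both regions contribute $O(\langle u\rangle)$.

For the lower bound, let $\Delta=|u|/n$, $m=\lceil\tau/\Delta\rceil$ and $m'=\lfloor n/m\rfloor$, with a large constant $\tau\ge\pi$. Then $m'\ge|u|/(2\tau)-1$. Consider the polynomials

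$$p_j(\lambda)=e^{ijm\lambda}m^{-1/2}\sum_{t=1}^me^{it(\lambda-\omega)},\qquad0\le j<m',$$

with Gram matrices $\Gamma_0$ in $L^2(f_0)$ and $\Gamma_u$ in $L^2(f_u)$.

The arc $|\lambda-\omega|\le\pi/m$ is a full period of $e^{im\lambda}$. On it, $\Phi_m(\lambda-\omega)\ge cm$ and $|\lambda+\omega|\le3|\omega+\omega'|$. The latter gives $f_0\ge c\tau^{2d}f_u(\omega)$ on the arc. Hence $\Gamma_0\ge c\tau^{2d}f_u(\omega)I$.

For $0\le b\le\beta$ we have $\Phi_m*|\cdot|^{-b}(\lambda)\le C|\lambda|^{-b}$: split the integral at distance $|\lambda|/2$ from the singularity and use $\Phi_m(t)\le C/|t|$. It follows that $\Phi_m*f_u\le Cf_u$. In setting (I) this uses $f_u\asymp|\lambda-\omega'|^{-2d}+|\lambda+\omega'|^{-2d}$, and in setting (II) it uses Cauchy–Schwarz. Hence $\operatorname{tr}\Gamma_u\le Cm'f_u(\omega)$.

For large $\tau$ we get $\operatorname{tr}(\Gamma_0^{-1}\Gamma_u)\le m'/4$. By the min–max principle, $A_u$ has at least $m'/2$ eigenvalues not exceeding $\frac12$. Thus $K(u)\ge cm'$. ∎

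We record a crude continuity bound. Suppose $\delta=(n|\omega-\omega'|)^{1-\beta}+|\eta-\eta'|\log n\le1$. Lemma 2(a), together with Lemma 1(d) integrated along the segment from $\eta$ to $\eta'$, gives

$$e^{-C\delta}T(f_\vartheta)\le T(f_{\vartheta'})\le e^{C\delta}T(f_\vartheta),\qquad|\ell(\vartheta)-\ell(\vartheta')|\le C\delta(n+|X|^2).\tag{7}$$

Also $\|T_0\|_2^2\le\|T_0\|\operatorname{tr}T_0\le Cn^{1+\beta}$. So (1) gives $|X|^2\le Cn$ w.o.p.

## 4. Tails of the likelihood and the nuisance parameter

Let $(\omega,\eta)$ be the true parameter. Put $L(u,\eta')=\ell(\omega+u/n,\eta')-\ell(\omega,\eta')$. Then

$$L(u):=L(u,\eta)=-K(u)-\tfrac12[B_u-I].$$

**Lemma 3.** *The processes $L$ are tight in the uniform norm on compact intervals, and*

$$P\big(L(u)>-c|u|\text{ for some }|u|\ge R\big)+P\big(\sup\nolimits_{|u|\le1}|L(u)|>R\big)\le Ce^{-R^c}.$$

*Proof.* Let $|v-u|\le1$ and $S=T_u^{1/2}T_v^{-1}T_u^{1/2}$. By Lemmas 1(c) and 2(a), $S\ge cI$ and $\|S-I\|_2\le C|v-u|^{1-\beta}$. Therefore

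$$\|B_v-B_u\|_2\le\|B_u\|\|S-I\|_2\le C\langle u\rangle^\beta|v-u|^{1-\beta}.\tag{8}$$

Moreover,

$$K(v)-K(u)=\mathcal K(S)+\tfrac12\operatorname{tr}\{(S-I)(T_u^{-1/2}T_0T_u^{-1/2}-I)\}.$$

Put $\sigma(u)=\langle u\rangle^\beta+(\langle u\rangle^\beta K(u))^{1/2}$. By (1) and (4),

$$\|L(u)+K(u)\|_\psi\le C\sigma(u),\qquad\|L(v)-L(u)\|_\psi\le C\sigma(u)|v-u|^{1-\beta}.$$

Tightness follows from Kolmogorov's criterion. By (2), $\|\sup_{|v-u|\le1}|L(v)+K(u)|\|_\psi\le C\sigma(u)$. Taking $u=0$ bounds the second probability.

For large $|u|$, Lemma 2(c) gives $K(u)/\sigma(u)\ge c|u|^{(1-\beta)/2}$. Hence

$$P\big(\sup\nolimits_{|v-u|\le1}L(v)>-K(u)/2\big)\le2\exp(-c|u|^{(1-\beta)/2}).$$

Summing over integers $u$ bounds the first probability. ∎

Call $\hat\eta$ *stable* if there are deterministic sets $\mathcal N_n\subset D\times\mathcal H$, containing the true $\eta$, such that $\mathcal J(\mathcal N_n)\le Cn^{-c}$ and $\hat\eta\in\mathcal N_n$ w.o.p. In particular, $\operatorname{diam}\mathcal N_n\le Cn^{-c}$.

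**Lemma 4.** *If $\hat\eta$ is stable, then w.o.p. $|L(u,\hat\eta)-L(u)|\le n^{-c}\langle u\rangle$ for all $u$.*

*Proof.* Take $\eta',\eta''\in\mathcal N_n$ and put $\delta=|\eta'-\eta''|$. Evaluate the objects of Section 3 along the segment between these points, and denote the derivative by a dot. Then $\dot f_u=g_uf_u$, where

$$g_u=-2(d''-d')\log s_{\omega+u/n}+h''-h'.$$

Put $E_u=T_0^{-1/2}\dot T_uT_0^{-1/2}$ and $S=B_u^{1/2}E_uB_u^{1/2}$. Differentiation gives

$$2\dot L=X^\top T_0^{-1/2}(B_uE_uB_u-E_0)T_0^{-1/2}X-\operatorname{tr}(S-E_0).\tag{9}$$

The matrix $S$ is similar to $T_u^{-1}\dot T_u$, so $\|S\|\le C\delta\log n$ by Lemma 1(d). For any positive definite $P$,

$$\|P^{1/2}SP^{1/2}-S\|_1\le\|S\|\big(2\|P^{1/2}-I\|_1+\|P^{1/2}-I\|_2^2\big)\le3\|S\|\|P-I\|_1.$$

Take $P=A_u$ and $P=B_u$. By Lemma 2(b), both $E_u$ and $B_uE_uB_u$ lie within $C\delta\langle u\rangle\log^2n$ of $S$ in trace norm.

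Next, (3) gives

$$\|E_u-E_0\|_1\le\int|rg_u-g_0|\,k_{f_0}f_0\le C\delta\langle u\rangle\log^2n.$$

Indeed, on $|x|\ge2\langle u\rangle$ Lemma 1(b) gives $|rg_u-g_0|\le C\delta(\log n)|u|/|x|$. On the complement, use Lemma 1(a) and $|g_u|\le C\delta(\log n+\log_+|x-u|^{-1})$.

By (7), $T_0$ is comparable to the true covariance along the whole segment. So (9) and (1) yield

$$\|L(u,\eta')-L(u,\eta'')\|_\psi\le C|\eta'-\eta''|\langle u\rangle\log^2n.$$

By (2), $\|\sup_{\eta'\in\mathcal N_n}|L(u,\eta')-L(u)|\|_\psi\le Cn^{-c}\langle u\rangle$ for each $u$. Take a union bound over a grid of mesh $n^{-2/(1-\beta)}$, decreasing $c$. Then (7) and $|X|^2\le Cn$ extend the bound to all $u$. ∎

## 5. Convergence to the fractional model

We now restore the index $n$ on the true parameter. Define the following objects.

| | Interior case | Endpoint case |
|---|---|---|
| $\mathcal X$ | $\mathbb R$ | $(0,\infty)$ |
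| $w_u(x)$ | $\lvert x-u\rvert^{-2d}$ | $\lvert x^2-u^2\rvert^{-2d}$ |
| $\mathcal D$ | $C_c^\infty((0,1);\mathbb C)$ | $C_c^\infty((0,1);\mathbb R)$ |
| $\sigma_n$ | $(n/(2\sin\omega_n))^{2d_n}e^{h_n(\omega_n)}$ | $n^{4d_n}e^{h_n(0)}$ |

Regard $L^2(\mathcal X;\mathbb C)$ as a real Hilbert space. Put $\hat\varphi(x)=\int\varphi(t)e^{itx}dt$, and let $V$ be the closure of $\{\hat\varphi\sqrt{w_0}:\varphi\in\mathcal D\}$.

Let $I_n=(-n\omega_n,n(\pi-\omega_n))$ and $w_{n,u}(x)=\sigma_n^{-1}f_u(\omega_n+x/n)1_{I_n}(x)$. For fixed $u$,

$$w_{n,u}\to w_u\ \text{ a.e.},\qquad w_{n,u}\le C(1+|x-u|^{-\beta}).\tag{10}$$

For $a\in\mathbb R^n$, put $p_a=\sum_ta_te^{it\lambda}$ and

$$J_na=F\sqrt{w_{n,0}},\qquad F(x)=(\sigma_n/\pi n)^{1/2}p_a(\omega_n+x/n).$$

Then $\|J_na\|^2=a^\top T_0a$. So $U_n=J_nT_0^{-1/2}$ is an isometry onto a subspace $V_n$. Since $\sigma_n\asymp\bar f_0(\omega_n)$, inequality (6) gives

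$$|F(x)|\le C\langle x\rangle\|J_na\|\qquad(x\in\mathbb R).\tag{11}$$

**Step 1: every element of $V$ is a limit of elements of $V_n$.** For $\varphi\in\mathcal D$ take

$$a_t=(\pi n/\sigma_n)^{1/2}\,\tfrac2n\operatorname{Re}\{\varphi(t/n)e^{-it\omega_n}\},\tag{12}$$

omitting the factor 2 in the endpoint case. By Poisson summation, $F(x)=\sum_k\hat\varphi(x+2\pi nk)$, with the additional term $\sum_k\hat{\bar\varphi}(x+2n\omega_n+2\pi nk)$ in the interior case.

For $x\in I_n$, all arguments other than $x$ itself have size at least $cn\langle k\rangle$. Thus $F=\hat\varphi+O(n^{-2})$ uniformly on $I_n$. By (10), $J_na\to\hat\varphi\sqrt{w_0}$ in $L^2$ and in $L^1$.

**Step 2: weak limits stay in $V$.** We claim that if $F_n\sqrt{w_{n,0}}\in V_n$ converges weakly to $v$, then $v=F\sqrt{w_0}\in V$ and $F_n\to F$ locally uniformly.

Each $F_n$ is the Fourier transform of a measure on $[0,1]$, so convolution with a fixed Schwartz function reproduces it. By (11), the $F_n$ are locally bounded and equicontinuous. Any subsequential limit $F$ satisfies $v=F\sqrt{w_0}$, by (10). It is also the Fourier transform of a distribution supported in $[0,1]$, which is real in the endpoint case. In particular $F$ is determined by $v$, so the whole sequence converges.

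To see that $v\in V$, replace $F$ by $e^{i(1-\rho)x/2}F(\rho x)$ with $\rho<1$. This moves the support into $(0,1)$. As $\rho\uparrow1$ these functions converge to $F$ in $L^2(w_0)$, because $w_0$ is homogeneous. Now mollify the distribution and use dominated convergence. This proves the claim.

Let $\Pi_n$ and $\Pi$ be the projections onto $V_n$ and $V$. For $y\in V$, Step 1 gives $\Pi_ny\to y$. For $y\perp V$, Step 2 gives $\|\Pi_ny\|^2=\langle\Pi_ny,y\rangle\to0$. So $\Pi_n\to\Pi$ strongly.

**Step 3: reproducing kernels and covariances converge.** Let $\kappa^1_{n,x},\kappa^2_{n,x}\in V_n$ represent the functionals $\operatorname{Re}F(x)$ and $\operatorname{Im}F(x)$. By (11) and Steps 1–2 these functionals are also bounded on $V$, with representers $\kappa^j_x$.

Applying Step 2 to $\Pi_ny$ shows that $\kappa^j_{n,x}\to\kappa^j_x$ weakly. Now apply Step 2 to $\kappa^j_{n,x}$ itself and evaluate at $x$. This gives $\|\kappa^j_{n,x}\|^2\to\|\kappa^j_x\|^2$, so the convergence holds in norm.

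Comparing quadratic forms, we have

$$G_n(u):=U_n(A_u-I)U_n^*=\int(w_{n,u}-w_{n,0})(x)\sum_{j=1}^2\kappa^j_{n,x}\otimes\kappa^j_{n,x}\,dx.$$

The part over $|x|\le R$ converges in trace norm, by (10), (11) and dominated convergence. For $R\ge2\langle u\rangle$, the remainder has squared Hilbert–Schmidt norm at most $Cu^2/R$, by (3) and Lemma 1. Hence $G_n(u)$ converges in Hilbert–Schmidt norm to an operator $G(u)$ on $V$, with

$$\langle G(u)v,v\rangle=\int|F|^2(w_u-w_0)\,dx,\qquad v=F\sqrt{w_0}.\tag{13}$$

By Lemma 1(c), $I+G_n(u)\ge c\langle u\rangle^{-\beta}I$. Therefore, again in Hilbert–Schmidt norm,

$$U_n(B_u-I)U_n^*\to N(u):=(I+G(u))^{-1}-I.\tag{14}$$

The regularised determinant is continuous in this norm, so $K(u)\to\mathcal K(I+N(u))$. By (8), $N(\cdot)$ is locally Hölder of order $1-\beta$ in the same norm.

**Step 4: identification of the limit.** Under $Q_u$, the variable $\operatorname{Re}\int\varphi\,dY$ has variance a fixed constant times $\int|\hat\varphi|^2w_u\,dx$. In the interior case this is the spectral representation of fractional Brownian motion [16, (12)]. In the endpoint case it is the definition of $Q_u$.

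After rescaling, the observation is therefore an isonormal process $\Xi$ on $V$ under $Q_0$, and has covariance $I+G(u)$ under $Q_u$. Diagonalising $G(u)$ and applying Kakutani's theorem shows that $Q_u$ and $Q_0$ are equivalent. For any orthonormal basis $(v_i)$ of $V$, with $\Xi_i=\Xi(v_i)$,

$$\Lambda(u)=-\mathcal K(I+N(u))-\tfrac12\sum_{i,j}\langle N(u)v_i,v_j\rangle(\Xi_i\Xi_j-\delta_{ij}),\tag{15}$$

where the series converges in mean square.

**Step 5: convergence in law.** For $a$ as in (12), $\xi^\top U_n^*J_na=a^\top X$ is a linear form in the $\varepsilon_j$. Its coefficients are bounded by

$$\int|p_a|\sqrt{f_0}=(\pi n)^{-1/2}\int|J_na|\,dx=O(n^{-1/2}).$$

Lindeberg's theorem, Step 1 and the Cramér–Wold device show that $(\xi^\top U_n^*v)_{v\in V}$ converges to $\Xi$ in finite-dimensional distributions.

Approximate $N(u)$ by finite-rank operators, and control the errors by (1) and (14). This gives $L\Rightarrow\Lambda$ in finite-dimensional distributions. By Lemma 3, $\Lambda$ has a continuous version, the convergence is locally uniform, and $\Lambda$ satisfies the same tail bound. In particular, $\Lambda$ attains its maximum and $\tilde\zeta$ is well defined.

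**An explicit series.** In the interior case, $V$ is the spectral space of [16, §3], up to conjugation and multiplication by $\sqrt{w_0}$. Let $(z_k)_{k\in\mathbb Z}$ be the real zeros of the odd entire function $z^HJ_{1-H}(z)$, where $J_{1-H}$ is the Bessel function. Put

$$e_k(x)\propto\frac{(x/2)^HJ_{1-H}(x/2)}{x/2-z_k},$$

real and normalised in $L^2(w_0)$. The functions $e^{ix/2}e_k\sqrt{w_0}$ form a complex orthonormal basis of $V$ ([6, Thm. 7.2]; [16, Thm. 2]). Let $\mathsf N(u)$ be the inverse of the matrix $(\int e_je_k|x-u|^{-2d}dx)_{j,k}$, minus the identity. Then (15) becomes

$$\Lambda(u)=-2\mathcal K(I+\mathsf N(u))-\sum_{j,k}\mathsf N_{jk}(u)(\bar Z_jZ_k-\delta_{jk}),$$

with independent standard complex normal variables $Z_k$.

## 6. The maximiser is unique

First we show that $N(u)-N(u')$ has infinite rank when $u\ne u'$. As $x\to+\infty$, $(w_u-w_{u'})(x)\sim c_0x^{-b}$ for some $c_0\ne0$ and $b>0$. For real $\varphi\in\mathcal D$, put $\varphi_R=e^{-iRt}\varphi$ in the interior case and $\varphi_R=2\cos(Rt)\varphi$ in the endpoint case. Then

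$$R^b\int_{\mathcal X}|\hat\varphi_R|^2(w_u-w_{u'})\,dx\to c_0\int_{\mathbb R}|\hat\varphi|^2dx\qquad(R\to\infty).$$

By (13), $G(u)-G(u')$ is definite on subspaces of arbitrarily large dimension. The resolvent identity gives the assertion for $N$.

Put $D_i(u)=\Xi(N(u)v_i)$. These Gaussian processes have versions that are locally Hölder of order $\rho=(1-\beta)/2$. We claim that, almost surely,

$$\text{no pair }u\ne u'\text{ satisfies }D_i(u)=D_i(u')\text{ for all }i.\tag{16}$$

Fix a pair $u\neq u'$ and an integer $k>2/\rho$. By infinite rank, we can choose $k$ indices for which the vector $(D_i(u)-D_i(u'))_i$ has a uniformly bounded density on a neighbourhood of this pair.

Suppose this field vanishes somewhere in the neighbourhood and has Hölder constant at most $C_0$. Then it has norm $O(C_0\epsilon^\rho)$ at one of $O(\epsilon^{-2})$ grid points. That event has probability $O(\epsilon^{k\rho-2})$, which tends to zero with $\epsilon$. A countable union over neighbourhoods and values of $C_0$ proves (16).

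Now take disjoint compact intervals with rational endpoints, and let $M_1,M_2$ be the maxima of $\Lambda$ on them. Fix $i$ and condition on $(\Xi_j)_{j\ne i}$. By (15), $\Lambda(u)$ is a quadratic polynomial in $\Xi_i$, with coefficients continuous in $u$ and derivative $-D_i(u)$. So $M_1$ and $M_2$ are locally Lipschitz functions of $\Xi_i$.

At almost every point of $\{M_1=M_2\}$, both functions are differentiable and their derivatives agree. Where a maximum is differentiable, its derivative equals $-D_i(u)$ for every maximiser $u$. Hence, almost surely on $\{M_1=M_2\}$, maximisers $u,u'$ in the two intervals satisfy $D_i(u)=D_i(u')$ for all $i$. By (16), $P(M_1=M_2)=0$. This proves uniqueness.

## 7. The estimators (A) and (B) are stable

The true $\omega$ now lies in a fixed compact subset of $(0,\pi)$ or equals 0. Write $f=f_\vartheta$ and $f'=f_{\vartheta'}$.

**Lemma 5.** *For all $\vartheta'\in\Theta$:*

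- (a) $|\omega-\omega'|+|\eta-\eta'|\le C\|f-f'\|_{L^1}^c$.
- (b) $\|\Phi_m*f'-f'\|_{L^1}\le Cm^{-c}$.

*Proof.* (a) We may assume that $\epsilon=\|f-f'\|_{L^1}$ is small. Since $f,f'\ge c$, we have $\|\log f-\log f'\|_{L^1}\le C\epsilon$.

Let $\mathcal A_tg$ be the mean of $g$ over $|\lambda-\omega|\le t$ minus its mean over $|\lambda-\omega|\le2t$. For small $t$,

$$|\mathcal A_tg|\le C\|g\|_{L^1}/t,\qquad\mathcal A_th=O(t^\alpha),\qquad\mathcal A_t(-\log s_\omega)=\nu\log2+O(t),$$

with $\nu=1$ in the interior and $\nu=2$ at the endpoint.

Put $\Delta=|\omega-\omega'|$. For $t\le\Delta/4$ we have $\mathcal A_t\log s_{\omega'}=O(t/\Delta)$. Taking $t$ to be a small fixed multiple of $\Delta$ gives $\mathcal A_t(\log f-\log f')\ge c$. Hence $\Delta\le C\epsilon$.

Since $\|\log s_\omega-\log s_{\omega'}\|_{L^1}\le C\Delta^{1/2}$, it follows that

$$\|-2(d-d')\log s_\omega+h-h'\|_{L^1}\le C\epsilon^{1/2}.$$

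Applying $\mathcal A_t$ with $t=\epsilon^{1/4}$ gives $|d-d'|\le C\epsilon^{\alpha/4}$, and then $\|h-h'\|_{L^1}\le C\epsilon^{\alpha/4}$. Finally, Hölder continuity gives $\|h-h'\|_\infty\le C\|h-h'\|_{L^1}^{\alpha/(1+\alpha)}$.

(b) For small $t$, the mass of $f'$ within distance $2|t|^{1/2}$ of its poles is $O(|t|^{(1-\beta)/2})$. At distance greater than $|t|^{1/2}$, a shift by $t$ changes $\log f'$ by $O(|t|^{1/2}+|t|^\alpha)$. Thus $\|f'(\cdot+t)-f'\|_{L^1}\le C|t|^c$. Integrate against $\Phi_m$. ∎

### Estimator (A)

Let $T=T(f)$, $T'=T(f')$, $B=T^{1/2}T'^{-1}T^{1/2}$ and $K=\mathcal K(B)$. Fix $1<p<\min(2,1/\beta)$, with conjugate exponent $q>2$.

Put $S=T+T'$ and $Z=S^{-1/2}(T-T')S^{-1/2}$. By (3) with weight 1, $\|S\|_p\le Cn^{1/p}$. Also $\|Z\|\le1$, and $\|Z\|_2^2\le4K$ by (4). Hölder's inequality for Schatten norms gives

$$n\|\Phi_n*(f-f')\|_{L^1}\le\|T-T'\|_1\le\|S\|_p\|Z\|_q\le Cn^{1/p}K^{1/q}.$$

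For the first inequality, note that $n\,\Phi_n*g(\lambda)$ is the quadratic form of $T(g)$ at $(e^{it\lambda})_t$, and diagonalise $T(g)$.

Let $\rho>0$ be small and put $\mathcal B=\{\vartheta'\in\Omega\times D\times\mathcal S:\|f-f'\|_{L^1}\ge n^{-\rho}\}$. By Lemma 5(b), $K\ge cn^{1-q\rho}$ on $\mathcal B$. We have $\ell(\vartheta')-\ell(\vartheta)=-K-\frac12[B-I]$ and $\|B\|\le Cn^\beta$. So (1) and (4) give

$$P\big(\ell(\vartheta')-\ell(\vartheta)>-K/2\big)\le2\exp(-cn^{(1-\beta-q\rho)/2}).$$

Choose a net in $\mathcal B$ fine enough that $\delta\le n^{-2q\rho}$ in (7). By the entropy assumption, $\exp(Cn^{3q\rho})$ points suffice. For small $\rho$, a union bound and (7) show that w.o.p. $\ell<\ell(\vartheta)$ throughout $\mathcal B$.

By Lemma 5(a), $\hat\eta$ lies w.o.p. in $\mathcal N_n=\{\eta'\in D\times\mathcal S:|\eta'-\eta|\le Cn^{-c}\}$. Since $\mathcal J(\mathcal N_n)\le Cn^{-c(1-\gamma)}$, estimator (A) is stable.

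### Estimator (B)

We round the sample autocovariances so that only a short list of outcomes is likely. This device is known from work on list replicability [5].

Let $m=\lceil n^{(1-\beta)/12}\rceil$. For $0\le k<m$, put

$$\hat\gamma_k=\frac1{n-k}\sum_{t=1}^{n-k}X_tX_{t+k},\qquad\gamma_k(\vartheta)=\int e^{ik\lambda}f_\vartheta.$$

Consider the $m+1$ grids $m^{-2}(\mathbb Z+j/(m+1))$, for $0\le j\le m$. Each $\hat\gamma_k$ is at distance less than $m^{-2}/(2m+2)$ from at most one of them. So some grid is at least this far from every $\hat\gamma_k$. Choose the first such grid, and round each $\hat\gamma_k$ down to it, obtaining $\check\gamma_k$.

Define $\hat\eta$ as the $\eta$-component of a minimiser of $\max_k|\gamma_k(\vartheta')-\check\gamma_k|$ over $\Theta$, selected by a fixed rule depending only on $\check\gamma$.

By (1), $\|\hat\gamma_k-\gamma_k(\vartheta)\|_\psi\le C\|T\|_2/n\le Cn^{-(1-\beta)/2}$. So w.o.p. all errors are at most $n^{-(1-\beta)/3}=o(m^{-3})$. On that event, $\check\gamma$ equals the rounding of the true autocovariances to the chosen grid. Hence $\hat\eta$ takes one of $m+1$ deterministic values.

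Each corresponding $\vartheta'$ has $\max_k|\gamma_k(\vartheta')-\gamma_k(\vartheta)|\le2m^{-2}$, so $\|\Phi_m*(f-f')\|_{L^1}\le4/m$. Lemma 5 gives $|\eta'-\eta|\le Cn^{-c}$. This list, together with $\eta$, has $\mathcal J\le Cn^{-c}\log n$. So estimator (B) is stable.

## 8. Proofs of the theorems

**Proof of Theorem 1.** Sections 5 and 6 prove the statements about $\Lambda$. Put $\hat L=L(\cdot,\hat\eta)$. By Section 7, Lemma 4 and Step 5, $\hat L\Rightarrow\Lambda$ locally uniformly.

Discard the exceptional event of Lemma 4, whose probability is $O(n^{-k})$ for every $k$. By Lemma 3, outside a further event of probability $Ce^{-R^c}$,

$$\hat L(u)\le-c|u|\ \text{ for }|u|\ge R,\qquad\hat L\ge-cR/2\ \text{ on }[0,1].\tag{17}$$

Thus $n(\hat\omega-\omega_n)$ is tight. Since $\hat\zeta$ is unique, the argmax theorem [17, Thm. 3.2.2] gives its convergence. The tail bound also gives joint convergence in law of the integrals of $e^{\hat L}$ and $ue^{\hat L}$ over each half-line. This proves the limit for $\tilde\omega$.

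Under (17), both normalised errors are at most $R+C$. They are always at most $\pi n$. All their moments are therefore bounded, and so they converge. ∎

**Proof of Theorem 2.**

(a) The bound on the length follows from (17). The preceding proof also gives

$$\int_{\omega'\le\omega_n}\pi_n(\omega')\,d\omega'\Rightarrow\mathsf U:=\frac{\int_{-\infty}^0e^{\Lambda(u)}du}{\int_{\mathbb R}e^{\Lambda(u)}du}.$$

The law of $\mathsf U$ depends only on $d$. To identify it, take Gaussian data with $\eta$ known, and draw $\omega$ uniformly from $\Omega$. Then $\pi_n$ is the posterior density, so the left side is exactly uniform on $(0,1)$. Conditionally on almost every $\omega$, it converges in law to $\mathsf U$. By dominated convergence, $\mathsf U$ is uniform. This proves the coverage statement.

(b) Take Gaussian data with $\eta$ known, and let $E=\{n(\hat\omega-\omega)\ge t\}$. For large $t$ and then large $n$, Theorem 1 gives $P_{\omega+2t/n}(E)\ge\frac12$. Lemma 2(c) and the data processing inequality give

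$$\tfrac12\log(1/P_\omega(E))\le Ct+\log2.$$

Let $n\to\infty$ and apply the portmanteau theorem. The same argument applies to $\tilde\omega$.

(c) Theorem 1 allows arbitrary sequences $h_n\in\mathcal H$ and convergent sequences $\omega_n\in I$. So the maximal normalised risk of $\tilde\omega$ tends to $E\tilde\zeta^2$.

For the lower bound, fix $h$ and put the uniform prior on $I$. The Bayes estimator is $\tilde\omega$ computed with $\Omega=I$ and $\eta$ known. Its normalised risk tends to $E\tilde\zeta^2$ at every interior point of $I$. By Fatou's lemma, the normalised Bayes risks have lower limit at least $E\tilde\zeta^2$. The minimax risk is at least the Bayes risk.

(d) Fix an integer $R$. Consider integers $j$ within distance $R+1$ of $nI$. By Theorem 1, along any sequence of such integers the likelihood ratios of $(P_{(j+u)/n}:|u|\le R+1)$ converge in law to those of $(Q_u:|u|\le R+1)$.

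On finite parameter sets, convergence of likelihood ratios implies convergence in Le Cam distance [13, Ch. 3]. Both families are equicontinuous in total variation, by Lemma 2(a), Pinsker's inequality and passage to the limit. So the Le Cam distance tends to zero on the whole interval $|u|\le R+1$.

Multiplying $dY_t$ by $e^{ijt}$ maps $Q_u$ to $Q_{j+u}$. Hence there are Markov kernels $M_{n,j}$ such that

$$\sup_{\omega\in I,\ |j-n\omega|\le R+1}\|M_{n,j}P_\omega-Q_{n\omega}\|_{TV}\to0.$$

Define $M_{n,j}$ arbitrarily for other $j$. Let $\iota$ be uniform on $\{-R,\dots,R\}$ and independent of $X$. Apply $M_{n,j}$ to $X$ with $j=\lfloor n\hat\omega\rfloor+\iota$.

The total variation distance between the laws of $(X,\lfloor n\hat\omega\rfloor+\iota)$ and $(X,\lfloor n\omega\rfloor+\iota)$ is at most

$$\frac{E|\lfloor n\hat\omega\rfloor-\lfloor n\omega\rfloor|}{2R+1}\le\frac CR.$$

In the second pair the index is independent of $X$. So the output has law within $C/R+o(1)$ of $Q_{n\omega}$, uniformly on $I$.

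For the reverse direction, replace $n\hat\omega$ by the maximiser of $u\mapsto(dQ_u/dQ_0)(Y)$. By modulation, its law under $Q_{n\omega}$ is that of $n\omega+\hat\zeta$, so the same argument applies. Let $n\to\infty$ and then $R\to\infty$. ∎
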